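# Homogenization of periodic transport equations without incompressibility: exact criteria and analytic counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briane and Hervé characterized the divergence-free periodic $C^1$ fields for which the linear transport equation homogenizes to a transport equation. We remove the divergence-free hypothesis and lower the regularity to $BV$ with bounded divergence. We obtain necessary and sufficient conditions for four classes of data, without assuming an invariant density. We then construct a real-analytic planar field for which the equation homogenizes although almost no trajectory has an asymptotic velocity. The same construction gives a real-analytic planar field for which the solutions have no weak limit.

## 1. Results

Let $b$ be a vector field on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, let $X$ be its flow on $\mathbb R^d$, and let $m$ be Lebesgue measure. We study
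$$\partial_tu_\varepsilon-b(x/\varepsilon)\cdot\nabla u_\varepsilon=f(t,x,x/\varepsilon)\ \text{ in }(0,T)\times\mathbb R^d,\qquad u_\varepsilon(0,x)=u_0(x,x/\varepsilon).\tag{1}$$
An *invariant density* is a probability density $\sigma$ on $\mathbb T^d$ such that $\sigma m$ is invariant under the flow. Put
$$V_\tau(y)=\frac{X(\tau,y)-y}{\tau},\qquad \mathsf D_b=\Big\{\int b\,\sigma:\ \sigma\text{ an invariant density}\Big\}.$$

### Previously known results

Brenier [Br] and Hou–Xin [HX] homogenized (1) for ergodic divergence-free fields. Briane and Hervé [BH1, Theorems 2.1 and 3.2] proved the following exact criterion.

> If $b\in C^1$ and $\operatorname{div}b=0$, then (1) homogenizes to a transport equation with velocity $\zeta$ if and only if $\mathsf D_b=\{\zeta\}$, if and only if $V_\tau\to\zeta$ a.e.

They also proved the last equivalence whenever an a.e. positive invariant density exists.

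For compressible fields, [BH2] gives a sufficient condition for non-oscillating data, namely that Herman's rotation set is a point. Nonlocal limits are described in [BH3] for planar fields with a regular invariant density. Briane and Casado-Díaz [BC] represent the limit when $b\cdot\nabla w\ge c>0$ for some function $w$.

For non-oscillating data and $C^1$ fields, Peirone [P1] characterized the existence of a weak limit. He proved that $\lim V_\tau$ exists everywhere for nonvanishing planar fields [P2]. He also constructed equations without a weak limit in dimension three [P2] and in dimension two [P3].

### Setting

We assume only that
$$b\in L^\infty\cap BV(\mathbb T^d;\mathbb R^d),\qquad \operatorname{div}b\in L^\infty .$$
This includes every Lipschitz field. By [DL, A], $b$ has a measurable flow, defined and satisfying the group law almost everywhere, with $X(s,\cdot)_\#m\le e^{C|s|}m$. Put
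$$X_\varepsilon(s,x)=\varepsilon X(s/\varepsilon,x/\varepsilon)=x+sV_{s/\varepsilon}(x/\varepsilon).$$
The solution of (1) is
$$u_\varepsilon(t,x)=u_\varepsilon(0,X_\varepsilon(t,x))+\int_0^tf\big(t-s,X_\varepsilon(s,x),X(s/\varepsilon,x/\varepsilon)\big)\,ds.\tag{2}$$
For bounded data this is the unique bounded distributional solution. For $L^2$ data it is the renormalized solution.

Let $P_s$ be the push-forward of densities by $X(s,\cdot)$. For a probability density $g$, set
$$\bar\sigma_\tau=\frac1\tau\int_0^\tau P_s1\,ds,\qquad \sigma_{\tau,g}=\int_0^\infty e^{-s}P_{\tau s}g\,ds.$$
The function $\sigma_{\tau,g}$ solves the cell problem $\sigma+\tau\operatorname{div}(\sigma b)=g$. We define a new rotation set:
$$\mathsf R_b=\Big\{\lim_n\int b\,\sigma_{\tau_n,g_n}:\ \tau_n\to\infty,\ g_n\text{ probability densities},\ \sup_ng_n\in L^1\Big\}.$$
It is never empty, and it contains $\mathsf D_b$.

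Let $E$ be $\mathbb R$ (the constant functions), $C(\mathbb T^d)$ or $L^\infty(\mathbb T^d)$. By *$E$-data* we mean $u_0\in C_c(\mathbb R^d;E)$ and $f\in C_c([0,T]\times\mathbb R^d;E)$. Their traces on $y=x/\varepsilon$ are defined by uniform approximation with finite sums of products.

We say that (1) *homogenizes for $E$-data with velocity $\zeta$* if there is $M\in E^*$ with $M1=1$ such that, for all $E$-data, $u_\varepsilon$ converges weak-$*$ in $L^\infty$ to the solution of
$$\partial_tu-\zeta\cdot\nabla u=Mf(t,x,\cdot),\qquad u(0,x)=Mu_0(x,\cdot).\tag{3}$$

We also allow $E=L^2(\mathbb T^d)$, which is the setting of [BH1]. In this case the initial values are any family that two-scale converges to some $u_0\in L^2(\mathbb R^d\times\mathbb T^d)$ with convergence of the $L^2$ norms, as for admissible functions. The source is as for $L^\infty$-data, and convergence is weak-$*$ in $L^\infty(0,T;L^2)$.

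### New results

**Theorem 1.** The following are equivalent.

- (i) Equation (1) homogenizes for $\mathbb R$-data with velocity $\zeta$.
- (ii) $\mathsf R_b=\{\zeta\}$.
- (iii) $V_\tau\to\zeta$ in measure.

If an a.e. positive invariant density exists, then $\mathsf R_b=\mathsf D_b$, and (iii) is equivalent to $V_\tau\to\zeta$ a.e.

**Theorem 2.** Equation (1) homogenizes with velocity $\zeta$:

- (a) for $C(\mathbb T^d)$-data, if and only if $\mathsf R_b=\{\zeta\}$ and the measures $\bar\sigma_\tau m$ converge weakly;
- (b) for $L^\infty$-data, if and only if $\mathsf D_b=\{\zeta\}$ and some invariant density is a.e. positive;
- (c) for $L^2$-data, if and only if $\mathsf D_b=\{\zeta\}$ and some invariant density is bounded above and away from zero.

In each case $Mv=\lim_\tau\int v\,\bar\sigma_\tau$. In (b) and (c), $M$ is the Lebesgue mean if and only if $\operatorname{div}b=0$.

**Theorem 3.** There are two real-analytic fields on $\mathbb T^2$, each with exactly one zero, with the following properties. In each case $\zeta$ is a nonzero vector.

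- (a) For the first field, (1) homogenizes for $C(\mathbb T^2)$-data with velocity $\zeta$. Nevertheless $\mathsf D_b=\emptyset$, and for a.e. $y$ both $0$ and $\zeta$ are limit points of $V_\tau(y)$.
- (b) For the second field, there are sequences $\varepsilon_n,\varepsilon_n'\to0$ such that, for $f=0$, every $u_0\in C_c(\mathbb R^2)$ and every $t>0$,
$$u_{\varepsilon_n}(t)\to u_0(\cdot+t\zeta),\qquad u_{\varepsilon'_n}(t)\to u_0\qquad\text{in }L^2.$$

The theorem of [BH1] is the case $b\in C^1$, $\operatorname{div}b=0$ of Theorems 1 and 2(c). For $C^1$ fields, the equivalence (i)⇔(iii) is close to Peirone's reformulation in terms of the flow, and we do not claim it as new. The contributions are the criterion through $\mathsf R_b$, Theorem 2 and Theorem 3.

Theorem 3(a) shows that neither condition of [BH1] is necessary for homogenization with continuous data once $b$ is compressible. Theorem 3(b) strengthens [P3]: to my knowledge, no analytic planar example was known. By [P2], neither phenomenon occurs for a planar field without zeros. Adding zero components gives examples in every dimension $d\ge2$.

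The condition $\#\mathsf D_b=1$ is not sufficient either. Take a smooth field $b=(b_1(y_2),b_2(y_2))$ that vanishes for $y_2\in[0,\frac12]$, with $b_2>0$ on $(\frac12,\frac34)$, $b_2<0$ on $(\frac34,1)$, and $b_1(\frac34)=1$. Then $\mathsf D_b=\{0\}$. But $V_\tau$ tends to $0$ on one half of the torus and to $(1,0)$ on the other, so (iii) fails.

## 2. Proof of Theorem 1

Let $\chi,\theta\in C_c(\mathbb R^d)$ and $v\in L^\infty(\mathbb T^d)$. Freezing the slow variable on each cell of $\varepsilon\mathbb Z^d$ gives
$$\begin{aligned}&\int\chi(x)\,\theta(X_\varepsilon(s,x))\,v(X(s/\varepsilon,x/\varepsilon))\,dx\\&\qquad=\int_{\mathbb T^d}\!\int\chi(x)\,\theta(x+sV_{s/\varepsilon}(y))\,v(X(s/\varepsilon,y))\,dx\,dy+o(1).\end{aligned}\tag{4}$$
The error is uniform in $s\in(0,T]$. It is also uniform over bounded equicontinuous families of $\chi,\theta$ with a common compact support.

Put $e(\tau)=\|V_\tau-\zeta\|_{L^1}$. Since $|V_\tau|\le\|b\|_\infty$, (iii) means that $e(\tau)\to0$.

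**(iii)⇒(i).** We have $\sup_{s\le T}s\,e(s/\varepsilon)\to0$. Hence $X_\varepsilon(s,x)\to x+s\zeta$ in $L^1_{\rm loc}$, uniformly in $s$, and we pass to the limit in (2).

**(i)⇒(iii).** Take $f=0$ and $u_0=\theta\not\equiv0$, and test against $\theta(x+t\zeta)$. By (4),
$$\int_0^T\!\!\int_{\mathbb T^d}\|\theta(\cdot+tV_{t/\varepsilon}(y))-\theta(\cdot+t\zeta)\|_2^2\,dy\,dt\to0.$$
The function $h\mapsto\|\theta(\cdot+h)-\theta\|_2$ is continuous and vanishes only at $0$. Therefore $\int_0^Te(t/\varepsilon)\,dt\to0$. Since $|e(\tau)-e(\tau')|\le2\|b\|_\infty|\log(\tau/\tau')|$, this forces $e(\tau)\to0$.

**(iii)⇒(ii).** Consider the Abel means
$$A_\tau(y)=\int_0^\infty e^{-s}b(X(\tau s,y))\,ds=\int_0^\infty se^{-s}V_{\tau s}(y)\,ds.$$
They are uniformly bounded, and $\int b\,\sigma_{\tau,g}=\int gA_\tau$. By (iii), $A_\tau\to\zeta$ in measure. Dominated convergence gives (ii).

**(ii)⇒(iii).** Suppose that $A_\tau$ does not tend to $\zeta$ in measure. Then there are a signed coordinate vector $\xi$, a number $\eta>0$, times $\tau_n\to\infty$ and sets $E_n$ with $m(E_n)\ge\eta$, such that $(A_{\tau_n}-\zeta)\cdot\xi\ge\eta$ on $E_n$. Along a subsequence, the densities $g_n=1_{E_n}/m(E_n)\le1/\eta$ produce a point of $\mathsf R_b$ other than $\zeta$. Hence $A_\tau\to\zeta$ in $L^1$.

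We conclude by Karamata's argument. The kernels $k\in L^1(0,\infty)$ for which
$$\int_0^\infty k(s)\big(b(X(\tau s,\cdot))-\zeta\big)ds\to0\quad\text{in }L^1$$
form a closed subspace. It contains $e^{-js}$ for all integers $j\ge1$, so it is all of $L^1(0,\infty)$. The choice $k=1_{[0,1]}$ gives (iii).

**The last assertion.** Let $\sigma_0>0$ be an invariant density. Let $\mathbb E$ be conditional expectation on the invariant sets, with respect to $\sigma_0m$. We have $P_sg=\sigma_0\cdot(g/\sigma_0)\circ X(-s,\cdot)$. The ergodic theorems of Birkhoff and von Neumann give
$$V_\tau\to\mathbb Eb\ \text{ a.e.},\qquad \frac1\tau\int_0^\tau P_{\pm s}g\,ds\to\Pi g:=\sigma_0\,\mathbb E(g/\sigma_0)\ \text{ in }L^1.\tag{5}$$
In particular (iii) implies a.e. convergence to $\zeta$.

In the definition of $\mathsf R_b$ we may assume that $g_n\rightharpoonup g$ in $L^1$. The limit is then $\int g\,\mathbb Eb=\int b\,\Pi g$, which lies in $\mathsf D_b$. ∎

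## 3. Proof of Theorem 2

Homogenization for any of the three classes implies (iii). By Theorem 1, so does each of the three stated conditions. We therefore assume (iii).

**Claim.** For $E=C(\mathbb T^d)$ or $L^\infty$, homogenization holds with the functional $M$ if and only if $\int v\,\bar\sigma_\tau\to Mv$ for all $v\in E$.

Put $a_v(s)=\int v\,P_s1$. By (iii), the right side of (4) equals
$$a_v(s/\varepsilon)\int\chi(x)\theta(x+s\zeta)\,dx+o(1).\tag{6}$$
If homogenization holds, take $u_0=\theta(x)v(y)$ and $f=0$, and test against $\theta(x+t\zeta)$. This gives $T^{-1}\int_0^Ta_v(t/\varepsilon)\,dt\to Mv$, which is the stated limit.

Conversely, that limit implies $a_v(\cdot/\varepsilon)\to Mv$ weak-$*$ in $L^\infty(0,T)$. For product data $\theta(x)v(y)$ and $\vartheta(t,x)v(y)$, formulas (2) and (6) and Fubini's theorem give convergence to the solution of (3). General data follow by uniform approximation. This proves the claim, and with it **(a)**.

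**(b)** Sufficiency follows from the claim and (5), with $Mv=\int v\,\Pi1$.

For necessity we use a classical argument from the theory of invariant measures (see [Kr]). By the claim and the weak sequential completeness of $L^1$, $\bar\sigma_\tau$ converges weakly to a density $\sigma_*$. This density is invariant, because $\|P_s\bar\sigma_\tau-\bar\sigma_\tau\|_1\le2|s|/\tau$.

Let $Z=\{\sigma_*=0\}$. Invariance gives $X(s,\cdot)^{-1}Z\subset Z$ modulo null sets for every $s\in\mathbb R$. The group law then gives equality. Consequently
$$m(Z)=\int_Z\bar\sigma_\tau\longrightarrow\int_Z\sigma_*=0.$$
Thus $\sigma_*>0$ a.e., and $\mathsf D_b=\mathsf R_b=\{\zeta\}$. Moreover, $\sigma_*=1$ exactly when $m$ is invariant, that is, when $\operatorname{div}b=0$.

**(c)** Suppose $0<c\le\sigma_0\le C$. Then $P_s1\le C/c$ for all $s$. So the solution operators are uniformly bounded on $L^2(\mathbb R^d)$, and $M$ is bounded on $L^2(\mathbb T^d)$. For $w\in C_c(\mathbb R^d\times\mathbb T^d)$ we have
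$$\|u_\varepsilon(0)-w(\cdot,\cdot/\varepsilon)\|_2\to\|u_0-w\|_2.$$
Homogenization now follows from (b) by density.

Conversely, assume homogenization for $L^2$-data. The necessity proof of (b) applies, so it remains to bound $\sigma_*=\Pi1$. Take $\varepsilon=1/n$, $f=0$ and $u_0=\theta(x)v(y)$, where $v\in L^2$ and $\theta=1$ on a large ball. On the unit cube, $u_\varepsilon(t,x)=v(X(nt,nx))$.

Weak-$*$ convergent sequences are bounded. Hence $\|v\circ X(s,\cdot)\|_2$ is essentially bounded for $s\ge0$. It is then bounded, because $P_h1\le e^{C|h|}$. By the uniform boundedness principle, $P_s1\le C$ for all $s\ge0$. Applying $P_{-s}$ gives $P_{-s}1\ge1/C$. The forward and backward limits in (5) yield $1/C\le\sigma_*\le C$. ∎

## 4. Circle maps: the inductive step

From now on $f$ denotes a circle diffeomorphism or its lift, $\|x\|=\operatorname{dist}(x,\mathbb Z)$, and $S_N\phi=\sum_{0\le j<N}\phi\circ f^j$. Theorem 3 will follow from the next statement.

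**Proposition 4.** For each of (a) and (b) below, there are an analytic orientation-preserving circle diffeomorphism $f$ with irrational rotation number and a point $p$ with the following property. Let $\nu$ be the invariant probability of $f$. Let $\phi$ be continuous off $p$, with $\phi\asymp\|\cdot-p\|^{-3}$. Then $\bar\phi=\int\phi\,d\nu$ is finite, and:

- (a) $S_N\phi/N\to\bar\phi$ in Lebesgue measure, but $\limsup S_N\phi/N=\infty$ Lebesgue-a.e.
- (b) There are integers $N_n,N_n',H_n\to\infty$ with $N_n'/N_n\to\infty$ such that $S_N\phi/N\to\bar\phi$ in Lebesgue measure along $\bigcup_n[N_n,N_n']$, while $m\{S_{H_n}\phi\ge cnH_n\}\to1$ for some $c>0$.

We approximate $f$ by maps with semistable periodic orbits, following the scheme of Arnold [Ar] and Herman [H]. At each stage we make almost all Lebesgue mass move towards one periodic orbit. We place $p$ just before that orbit, where it strongly affects this mass but barely affects the invariant measure. For related behaviour of time averages in other flows, see [Kl, AG].

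Consider the entire functions that are real on $\mathbb R$ and satisfy $f(x+1)=f(x)+1$, with a complete metric for locally uniform convergence on $\mathbb C$. Let $\mathcal E$ be the open subset defined by $\sup_{\mathbb R}|f''|<\frac12$. Its elements are diffeomorphisms of $\mathbb R$ with $|(\log f')'|\le1$. The chain rule gives Denjoy's distortion estimate on an interval $I$:
$$\sum_{j<n}|f^jI|\le\ell\quad\Longrightarrow\quad (f^n)'(x)\le e^\ell\,(f^n)'(x')\quad\text{for }x,x'\in I.\tag{7}$$

A *state* $(f,r/q,J,\delta)$ consists of:

- a map $f\in\mathcal E$ and a reduced fraction $r/q$ such that $g=f^q-r$ satisfies $\min(g-\mathrm{id})=0$;
- an interval $J=[y,g^4y]$ and a number $\delta>0$ such that $g>\mathrm{id}$ on the closed $\delta$-neighbourhood $U$ of $J$.

In a state, $f$ has rotation number $r/q$, and $|U|<1$. Define
$$\psi_{p,\delta}(x)=\big(\|x-p\|^{-3}-\delta^{-3}\big)_+,\qquad W_N(f,p,\delta)=\int_{\mathbb T}\min\Big(1,\frac{S_N\psi_{p,\delta}}N\Big)dx.$$
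The quantity $W_N$ is continuous in $(f,p)$.

**Lemma 5.** Let $(f,r/q,J,\delta)$ be a state and $\mathcal N$ a neighbourhood of $f$ in $\mathcal E$. Let $\lambda>0$ and $0<\eta<\frac12$. There are states $(F,R/Q,J',\delta')$ with $Q$ arbitrarily large and
$$Rq-rQ=1,\qquad F\in\mathcal N,\qquad J'\subset J,\qquad\delta'<\delta/2.$$
Each comes with an integer $H\ge Q$ and a partition $\mathcal P$ of $\mathbb T$ into arcs, such that the following hold for $G=F^Q-R$ and all $p\in J'$.

- (A) $\delta'^{-3}\le\eta Q$.
- (B) $\|G-\mathrm{id}\|_\infty\le\frac23\|g-\mathrm{id}\|_\infty$, and the arcs of $\mathcal P$ have length at most $2\|g-\mathrm{id}\|_\infty$.
- (C) $W_N(F,p,\delta')\le\eta+C_0\lambda^{1/4}$ for all $N\ge1$, where $C_0$ is an absolute constant.
- (D) Let $\varrho=2(\lambda H)^{-1/3}$ and $0<s\le1$. The set
$$\{x:\ \|F^jx-p\|<s\varrho\text{ for some }0\le j<H\}$$
fills a proportion at least $s/6$ of each arc of $\mathcal P$. For $s=1$ its measure is at least $1-\eta$.

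*Proof.* Let $Q\to\infty$ through solutions of $Rq-rQ=1$. Constants $c,C>0$ will not depend on $Q$.

We use the following *tiling property*. Suppose $F$ has rotation number $R/Q$ and $z$ is periodic. The lifted orbit of $z$ is ordered like $\mathbb Z/Q$, and $F^q-r$ acts on it as the successor map. Hence any $Q$ consecutive $F$-iterates of $[z,F^qz-r]$ tile the circle.

**Step 1: a reference map.** The number $\min((f+a)^Q-R-\mathrm{id})$ is continuous in $a$. It is negative at $a=0$. It is positive for $a>1/Q$, because $(f+a)^q\ge\mathrm{id}+r+a$ then makes the rotation number exceed $R/Q$. So it vanishes at some $a\in(0,1/Q]$. Put
$$\hat F=f+a,\qquad\hat g=\hat F^q-r\ge g,\qquad\hat G=\hat F^Q-R\ge\mathrm{id}.$$

Choose a periodic point $z$ of $\hat F$ in $[gy,\hat g(gy)]$. Along a subsequence, $z\to z_*\in[gy,g^2y]$. Thus $\hat I=[z,\hat gz]$ tends to $I_*=[z_*,gz_*]\subset\operatorname{int}J$.

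Choose $K=[x_0,x_0']\subset\operatorname{int}I_*$ close enough to $I_*$, and then shrink $\mathcal N$, so that for every $F\in\mathcal N$ the map $\tilde g=F^q-r$ satisfies
$$[\tilde g^{-1}x_0',\tilde gx_0]\subset J,\qquad \tilde gx_0-\tilde g^{-1}x_0'<(1+\tfrac\eta3)|K|,\qquad\|\tilde g-\mathrm{id}\|_\infty\le1.05\,\|g-\mathrm{id}\|_\infty.\tag{8}$$
Fix also a compact interval $K^+\subset\operatorname{int}I_*$ with $K\subset\operatorname{int}K^+$.

**Step 2: a perturbation estimate uniform in $Q$.** Let $D=g-\mathrm{id}$, which is entire and periodic. For a real trigonometric polynomial $h$, put $F_h=\hat F\circ(\mathrm{id}+D^2h)$. For $x\in\hat I$, put $y_j=F_h^jx$ and $\xi_j=\hat F^{-j}y_j$. We claim that if $\|h\|_\infty\le c$, then for $0\le j<Q$,
$$\xi_{j+1}-\xi_j=\theta_jh(y_j),\qquad |y_j-\hat F^jx|\le C\|h\|_\infty,\tag{9}$$
where
$$\theta_j\ge0,\qquad\theta_0=D(x)^2,\qquad\sum_{j<Q}\theta_j\le C_1.$$
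The constants do not depend on $Q$, $x$ or $h$.

To prove this, let $\Omega=[\hat g^{-1}z,\hat g^3z]$ and $\ell_j=|\hat F^j\Omega|$. The tiling property gives $\sum_{j<Q}\ell_j=4$. By (7), $c\ell_j\le(\hat F^j)'\le C\ell_j$ on $\Omega$. For some $\kappa>0$ independent of $Q$, the interval $[\hat g^{-1}z,\hat g^2z]$ contains the $2\kappa$-neighbourhood of $\hat I$.

Suppose $|\xi_j-x|\le\kappa$. Then $y_j$ and $\hat gy_j$ both lie in $\hat F^j\Omega$, so $0\le D(y_j)\le\ell_j$. Moreover
$$\hat F^j\xi_{j+1}-\hat F^j\xi_j=D(y_j)^2h(y_j).$$
For small $\|h\|_\infty$, the lower bound on $(\hat F^j)'$ gives $\xi_{j+1}\in\Omega$ and the first identity in (9), with $0\le\theta_j\le C\ell_j$. Summing these identities gives $|\xi_{j+1}-x|\le4C\|h\|_\infty\le\kappa$, so the induction continues. The upper bound on $(\hat F^j)'$ then gives the rest of (9).

**Step 3: removing periodic points from $K$.** Choose $\beta\in(0,1)$ with $C_1\beta\le\frac12\min_KD^2$. Choose a trigonometric polynomial $w$ such that
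$$0\le w\le3,\qquad w\ge2\text{ on }K,\qquad w\le\beta\text{ outside }K^++\mathbb Z.$$
Consider $h=\gamma(w-t)$ for $0\le t\le\beta$, where $\gamma>0$ is small and independent of $Q$. For large $Q$, all these maps $F_h$ lie in $\mathcal N$.

For $t=0$ we have $F_h\ge\hat F$, so $F_h^Q-R\ge\mathrm{id}$.

Now take $t=\beta$ and $x=z$. The $\hat F$-orbit of $z$ avoids $\operatorname{int}\hat I+\mathbb Z$. For small $\gamma$, (9) shows that $y_0,\dots,y_{Q-1}$ avoid $K^++\mathbb Z$. Hence $h(y_j)\le0$ for these points, and $F_h^Qz-R=\hat G\xi_Q\le\hat Gz=z$.

By continuity, some $t\in[0,\beta]$ gives a map $F=F_h$ with $\min(G-\mathrm{id})=0$. For $x\in K$, (9) gives
$$Gx=\hat G\xi_Q\ge\xi_Q\ge x+\gamma\big(D(x)^2-C_1\beta\big)\ge x+c.\tag{10}$$

**Step 4: the partition.** Let $z'$ be the last fixed point of $G$ to the left of $K$, and put $I=[z',\tilde gz']$. The point $\tilde gz'>z'$ is also fixed by $G$, so it lies to the right of $K$. By (8),
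$$K\subset I\subset J,\qquad|I\setminus K|<\eta|I|/3.$$
Let $\mathcal P=\{F^{-j}I\}_{0\le j<Q}$ and $Y=\bigcup_{0\le j<Q}F^{-j}K$. By (7), $Y$ fills a proportion at least $1-\eta$ of each arc of $\mathcal P$.

Each arc has the form $[x,\tilde gx]$ and has endpoints fixed by $G$. By (7), $e^{-1}\le G'\le e$ on it. Hence $\Delta=G-\mathrm{id}$ is at most $1-e^{-1}$ times the length of the arc. With (8), this proves (B).

On $I$ we have $|G''|\le e\sum_{j<Q}(F^j)'\le e^2/|I|\le C$. Since $\Delta\ge0$, both $\Delta$ and $\Delta'$ vanish at the endpoints of $I$. Thus $\varphi=\Delta1_I$ is nonnegative and $C^{1,1}$ on $\mathbb R$. The elementary inequality $\varphi'^2\le2\|\varphi''\|_\infty\varphi$ shows that
$$\sqrt{\Delta1_I}\ \text{ is }C\text{-Lipschitz}.\tag{11}$$

**Step 5: the new interval.** Put $x_j=G^jx_0$ and $\Delta_j=\Delta(x_j)$. Then
$$\Delta_0\ge c,\qquad\Delta_{j+1}\ge\Delta_j/e,\qquad\sum_j\Delta_j\le1.$$
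Let $k\ge1$ be the first index with $\Delta_k\le(\lambda kQ)^{-1/3}$. It exists by summability, and $k\to\infty$ as $Q\to\infty$. Write $\Delta_*=\Delta_k$. By minimality,
$$\Delta_j\ge\Delta_*\quad(1\le j\le k),\qquad \lambda kQ\le\Delta_*^{-3}\le e^3\lambda kQ.\tag{12}$$
In particular $k\Delta_*\le1$, and so $\Delta_*^{-2}\le e^3\lambda Q$. Also, (11) gives $|\Delta_{j+1}^{-1/2}-\Delta_j^{-1/2}|\le C$. Hence $k\Delta_*\ge c\sqrt{\Delta_*}$.

Define
$$J'=[x_k,x_{k+4}],\qquad\delta'=\Delta_*^{3/5},\qquad H=(k+5)Q.$$
Then $\delta'\to0$ and $\delta'^{-3}=O(Q^{9/10})$, which proves (A).

We have $\Delta_*\ll\delta'\ll\sqrt{\Delta_*}$. By (11), the $3\delta'$-neighbourhood of $x_k$ lies in $\operatorname{int}I$, and $\Delta=(1+o(1))\Delta_*$ on it. This neighbourhood contains the closed $\delta'$-neighbourhood $U'$ of $J'$. We have therefore obtained a state.

By (10), $K\subset[x_0,x_{j_0}]$ for some $j_0$ independent of $Q$. So for $x\in K$ and large $Q$,
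$$G^ix\le x_k-(k/2-j_0)\Delta_*<\min U'\quad(0\le i\le k/2),\qquad G^{k+4}x\ge\max J'.\tag{13}$$

**Step 6: proof of (D).** Let $p\in J'$ and $A=[p,Gp)$. The arcs $F^{-j}A$, $j\ge0$, are pairwise disjoint, and each lies in one arc of $\mathcal P$. By (7), the map $F^j:F^{-j}A\to A$ has distortion at most $e$.

By (13), the arcs with $j<H$ cover $Y$. By (12), $|A|<\varrho$ for large $Q$. The initial part of $A$ of relative length $s$ thus lies within $s\varrho$ of $p$, and it pulls back to a proportion at least $s/e$ of each $F^{-j}A$. Since $(1-\eta)/e>1/6$, the first assertion of (D) follows. For $s=1$ the set in (D) contains $Y$.

**Step 7: proof of (C).** We may assume $\lambda\le1$. Let $s=\lambda^{1/4}/2$. Apply the distortion bound of Step 6 to $A$ and to $G^{-1}A$. It shows that the points whose forward orbit comes within $s\Delta_*$ of $p$ have measure at most $6s$.

For any other $x$, the visits of its orbit to $U'$ are $G$-iterates of one another, at mutual distances at least $\Delta_*/2$. By (12),
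$$\sum_{j\ge0}\psi_{p,\delta'}(F^jx)\le2\sum_{i\ge0}(s\Delta_*+i\Delta_*/2)^{-3}\le3s^{-3}\Delta_*^{-3}\le3e^3s^{-3}\lambda kQ.$$
For $x\in Y$ and $N\le kQ/2$, (13) gives $S_N\psi_{p,\delta'}(x)=0$. Therefore, for every $N$,
$$W_N(F,p,\delta')\le\eta+6s+6e^3\lambda s^{-3}\le\eta+C_0\lambda^{1/4}.\qquad∎$$

## 5. Proof of Proposition 4

**Construction.** Start with $f_0(x)=x+(1-\cos2\pi x)/100$, $r_0/q_0=0/1$, $J_0=[\frac12,f_0^4(\frac12)]$ and a small $\delta_0$. Stage $n\ge1$ uses parameters $\lambda_n>0$ and $s_n\in(0,1]$, specified at the end.

Suppose the state $(f_n,r_n/q_n,J_n,\delta_n)$ has been built, with its associated objects $g_n,U_n$ and, for $n\ge1$, $H_n,\varrho_n,\mathcal P_n$. Choose an integer $L_n\ge1$ with $g_n^{L_n}(\min U_n)>\max U_n$, and put $M_n=3L_n$. Choose $\kappa_n\in(0,\delta_n)$ and then an integer $N_n\ge q_n$ with
$$2M_ne^{M_n}\kappa_n/|U_n|\le2^{-n},\qquad M_n\kappa_n^{-3}\le2^{-n}N_n.\tag{14}$$

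Next choose a closed ball $\mathcal N_n\subset\mathcal E$ centred at $f_n$, of radius at most $2^{-n}$ and contained in the preceding ball. Take it so small that all $f\in\mathcal N_n$ and $p\in J_n$ satisfy
$$(f^{q_n}-r_n)^{L_n}(\min U_n)>\max U_n\tag{15}$$
and, if $n\ge1$,
$$W_N(f,p,\delta_n)\le2^{1-n}+C_0\lambda_n^{1/4}\quad(N\le N_n),\tag{16}$$
$$\|f^j-f_n^j\|_\infty<s_n\varrho_n\quad(0\le j<H_n).\tag{17}$$
This is possible by (C) and continuity, because the parameter $\eta$ used at stage $n$ is at most $2^{-n}$.

To obtain the next state, apply Lemma 5 with
$$\mathcal N=\operatorname{int}\mathcal N_n,\qquad\lambda=\lambda_{n+1},\qquad\eta=2^{-n}/(2M_n),\qquad q_{n+1}=Q\ge2^{n+1}N_n.$$
Let $f=\lim f_n$ and $p\in\bigcap J_n$. They satisfy (15)–(17) at every stage.

**Counting visits.** The rotation number of $f$ is $\alpha=\lim r_n/q_n$. Since $\alpha-r_n/q_n=\sum_{i\ge n}(q_iq_{i+1})^{-1}$, we have
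$$0<q_n\alpha-r_n\le2/q_{n+1}.$$
So $\alpha$ is irrational. By Denjoy's theorem, $f$ is topologically conjugate to the rotation by $\alpha$. In particular $f$ is uniquely ergodic and $\nu$ has no atoms.

By (15), $U_n$ is covered by $L_n$ arcs of $\nu$-measure at most $2/q_{n+1}$. The points $j\alpha$ mod $1$, $0\le j<q_{n+1}$, lie one in each interval $[i/q_{n+1},(i+1)/q_{n+1})$. Therefore
$$\text{every orbit segment of length }q_{n+1}\text{ visits }U_n\text{ at most }M_n\text{ times.}\tag{18}$$

**Convergence in measure.** Write $\psi_n=\psi_{p,\delta_n}$. Off $p$ we have $0\le\psi_n-\psi_{n+1}\le\delta_{n+1}^{-3}1_{U_n}$. By (18) and (A), outside the countable orbit of $p$,
$$\frac1NS_N(\psi_n-\psi_{n+1})\le\frac{2M_n\delta_{n+1}^{-3}}{q_{n+1}}\le2^{-n}\qquad(N\ge q_{n+1}).$$
Integrating against $\nu$, and summing over the indices, gives
$$\int\psi_i\,d\nu\le2^{1-i},\qquad W_N(f,p,\delta_i)\le2^{1-i}+W_N(f,p,\delta_n)\quad(i\le n,\ N\ge q_n).\tag{19}$$

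Next, (18) gives $\sum_{0\le j<q_{n+1}}|f^{-j}U_n|\le M_n$. By (7) and (14), the points that come within $\kappa_n$ of $p$ before time $q_{n+1}$ have measure at most $2^{-n}$. At all other points, $S_{q_{n+1}}\psi_n\le M_n\kappa_n^{-3}\le2^{-n}N_n$. Hence
$$W_N(f,p,\delta_n)\le2^{1-n}\qquad(N_n\le N\le q_{n+1}).\tag{20}$$

Choose $C$ with $\phi\le C\|\cdot-p\|^{-3}$. Then $\phi$ is the sum of the continuous function $\min(\phi,C\delta_i^{-3})$ and a remainder between $0$ and $C\psi_i$. The averages of the continuous part converge uniformly to its $\nu$-integral.

Let $N\to\infty$ and then $i\to\infty$. By (19) and (20), $\bar\phi<\infty$, and $S_N\phi/N\to\bar\phi$ in measure along $\bigcup_n[N_n,q_{n+1}]$. If $\lambda_n\to0$, then (16) covers the remaining ranges $q_n\le N\le N_n$, and convergence in measure holds along all integers.

**Large sums.** Let
$$B_n=\{x:\ \|f^jx-p\|<2s_n\varrho_n\text{ for some }0\le j<H_n\}.$$
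This is a union of at most $H_n$ arcs. By (17) it contains the set in (D) for $f_n$ and $s=s_n$. With $c>0$ depending only on $\phi$,
$$S_{H_n}\phi\ge c\,\lambda_ns_n^{-3}H_n\quad\text{on }B_n.\tag{21}$$

**Parameters for (b).** Take $\lambda_n=n$, $s_n=1$ and $N_n'=q_{n+1}$. Then $m(B_n)\to1$ by (D), and (21) proves (b).

**Parameters for (a).** We choose integers $0=n_0<n_1=1<n_2<\cdots$ during the construction, and set
$$\lambda_n=i^{-2},\qquad s_n=i^{-1}\qquad\text{for }n_{i-1}<n\le n_i.$$
Thus $\lambda_n\to0$. By (B), the arcs of $\mathcal P_n$ have length at most $(2/3)^n$. Once stage $n_i$ is built, choose $n_{i+1}>n_i$ with
$$2(H_{n_1}+\dots+H_{n_i})(2/3)^{n_{i+1}}\le2^{-i}.$$

Fix $i_0$, and let $\mu_i$ be the measure of the complement of $B_{n_{i_0}}\cup\dots\cup B_{n_i}$. This complement has at most $2(H_{n_1}+\dots+H_{n_i})$ boundary points. So it contains the interiors of arcs of $\mathcal P_{n_{i+1}}$ of total length at least $\mu_i-2^{-i}$. By (D),
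$$\mu_{i+1}\le\mu_i-\frac{\mu_i-2^{-i}}{6(i+1)}.$$
The sequence $\mu_i$ is nonincreasing and the harmonic series diverges, so $\mu_i\to0$.

Since $i_0$ was arbitrary, a.e. point lies in infinitely many $B_{n_i}$. On $B_{n_i}$, (21) gives $S_{H_{n_i}}\phi/H_{n_i}\ge ci$. This proves (a). ∎

## 6. Proof of Theorem 3

Take $(f,p)$ from Proposition 4, and let $\alpha$ be the rotation number of $f$. On the cylinder $[-1,1]\times\mathbb T$, with coordinates $(\xi,x)$, consider the field
$$\big(\xi^2+\sin^2\pi(x-p)\big)^2\,\partial_\xi .$$
Glue $(1,x)$ to $(-1,f(x))$, using flow-box coordinates as charts across the seam. The result is a closed real-analytic surface, diffeomorphic to $\mathbb T^2$, carrying an analytic field with exactly one zero.

Diffeomorphic closed real-analytic manifolds are analytically diffeomorphic; this is the standard consequence of the Morrey–Grauert embedding theorem [Mo, G]. We thus obtain an analytic field $b$ on the standard torus.

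The return map to the seam is $f$, and the return time is
$$\phi(x)=\int_{-1}^1\frac{d\xi}{(\xi^2+\sin^2\pi(x-p))^2}\asymp\|x-p\|^{-3}.$$

Let $n(\tau,y)$ be the number of times the orbit of $y$ crosses the seam during $[0,\tau]$. We have $|f^Nx-x-N\alpha|\le1$, and the lift of a torus homeomorphism is at bounded distance from a matrix in $GL_2(\mathbb Z)$. Hence, for some vector $\omega\ne0$,
$$X(\tau,y)-y=n(\tau,y)\,\omega+O(1).\tag{22}$$
Almost every $y$ first meets the seam at a finite time $t_0(y)$. The meeting point $x(y)$ has an absolutely continuous law. Moreover
$$n(\tau,y)\ge N+1\iff t_0(y)+S_N\phi(x(y))\le\tau.\tag{23}$$
Put $\zeta=\omega/\bar\phi\neq0$.

**(a)** Apply (23) with $N$ the integer part of $(1\pm\eta)\tau/\bar\phi$, for arbitrary small $\eta>0$. Proposition 4(a) and (22) give $V_\tau\to\zeta$ in measure. A subsequence converges a.e., so $\zeta$ is a limit point of $V_\tau(y)$ for a.e. $y$.

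On the other hand, $\limsup S_N\phi/N=\infty$ a.e. gives $\liminf n(\tau,y)/\tau=0$ a.e. So $0$ is also a limit point. An invariant density would make $V_\tau$ converge on a set of positive measure, by Birkhoff's theorem. Hence $\mathsf D_b=\emptyset$.

By Theorems 1 and 2(a), it remains to show that $\bar\sigma_\tau m$ converges weakly. Consider an invariant probability that does not charge the zero of $b$. By Poincaré recurrence, it does not charge the orbits that tend to this zero in either time direction. It is therefore the suspension of an $f$-invariant measure, which is finite because $\inf\phi>0$. By unique ergodicity of $f$, there is only one such probability.

The invariant probabilities thus form a segment, with the Dirac mass at the zero as one endpoint. The mean of $b$ is affine on this segment and vanishes at that endpoint. So at most one invariant probability has mean $\zeta$. Every weak limit point of $\bar\sigma_\tau m$ is invariant and has mean $\lim\int V_\tau=\zeta$. Hence $\bar\sigma_\tau m$ converges.

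**(b)** Put $\varepsilon_n=(N_nN_n')^{-1/2}$ and $\varepsilon_n'=(\sqrt n\,H_n)^{-1}$, and fix $t>0$. For large $n$, the integers comparable to $t/\varepsilon_n$ lie in $[N_n,N_n']$. As in (a), $V_{t/\varepsilon_n}\to\zeta$ in measure.

On a set of measure tending to $1$, we have $S_{H_n}\phi(x(y))\ge cnH_n>t/\varepsilon_n'$. There $n(t/\varepsilon_n',y)\le H_n$ by (23). By (22), $V_{t/\varepsilon_n'}\to0$ in measure.

Finally, $u_\varepsilon(t,x)=u_0\big(x+tV_{t/\varepsilon}(x/\varepsilon)\big)$, which gives the two stated limits. ∎

## References

[A] L. Ambrosio, Transport equation and Cauchy problem for BV vector fields, *Invent. Math.* 158 (2004).

[AG] M. Andersson, P.-A. Guihéneuf, Historic behaviour vs. physical measures for irrational flows with multiple stopping points, arXiv:2010.08945.

[Ar] V. I. Arnold, Small denominators I: mappings of the circle onto itself, *Izv. Akad. Nauk SSSR Ser. Mat.* 25 (1961).

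[Br] Y. Brenier, Remarks on some linear hyperbolic equations with oscillatory coefficients, *Proc. Third Int. Conf. on Hyperbolic Problems*, Studentlitteratur, 1991.

[BC] M. Briane, J. Casado-Díaz, Integral representations of the solutions to the homogenized transport equations, *ESAIM: COCV* 32 (2026), article 26.

[BH1] M. Briane, L. Hervé, Asymptotics of ODE's flows everywhere or almost-everywhere in the torus: from rotation sets to homogenization of transport equations, arXiv:2101.08995; journal version, *J. Differential Equations* 304 (2021), 165–190.

[BH2] M. Briane, L. Hervé, Asymptotics of ODE's flow on the torus through a singleton condition and a perturbation result. Applications, arXiv:2009.13121.

[BH3] M. Briane, L. Hervé, Specific properties of the ODE's flow in dimension two versus dimension three, arXiv:2111.02090.

[DL] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.

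[G] H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, *Ann. of Math.* 68 (1958).

[H] M. R. Herman, Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations, *Publ. Math. IHÉS* 49 (1979).

[HX] T. Y. Hou, X. Xin, Homogenization of linear transport equations with oscillatory vector fields, *SIAM J. Appl. Math.* 52 (1992), 34–45.

[Kl] V. Kleptsyn, An example of non-coincidence of minimal and statistical attractors, *Ergodic Theory Dynam. Systems* 26 (2006).

[Kr] U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.

[Mo] C. B. Morrey, The analytic embedding of abstract real-analytic manifolds, *Ann. of Math.* 68 (1958).

[P1] R. Peirone, Homogenization of ordinary and linear transport equations, *Differential Integral Equations* 9 (1996), 323–334.

[P2] R. Peirone, Convergence of solutions of linear transport equations, *Ergodic Theory Dynam. Systems* 23 (2003).

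[P3] R. Peirone, A nonhomogenizable linear transport equation in $\mathbb R^2$, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 8 (2009), 175–206.
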